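\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^{c}}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\RRSC}{\textup{\textsc{rrsc}}}
\newcommand{\sr}{\mathsf r}
\newcommand{\tsr}{\widetilde{\mathsf r}}
\newcommand{\sq}{\mathsf q}
\newcommand{\cc}{\mathsf c}
\newcommand{\tf}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
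\newcommand{\fb}{\mathfrak b}
\newcommand{\Zh}{\widehat Z}
\newcommand{\tHMR}{\widetilde{\mathit{HMR}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SF}{sf}

\title[Absolute gradings without Seifert surfaces]
{Absolute gradings on framed real monopole Floer homology\\ without Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the relative mod-two grading on framed real monopole Floer homology to an absolute grading, for every real 3-manifold on which the relative grading is defined. In general the lift takes values in $\Q/2\Z$. It can be made $\Z/2$-valued exactly when the class of the branched cover lifts to $\Z/4$. This extends the construction of Li and Manolescu, which requires a Seifert surface. We also characterize our gradings by an additivity property, and determine how the Li--Manolescu grading depends on the Seifert surface. The main tool is a Guillou--Marin congruence for real $\spinc$ 4-manifolds.
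\end{abstract}

\maketitle

\section{Introduction}

Real monopole Floer homology was introduced by Li~\cite{Li22} as an invariant of a three-manifold $Y$ with an orientation-preserving involution $\tau$ that fixes a link. A homotopy-theoretic version is due to Konno--Miyazawa--Taniguchi~\cite{KMT}. Gradings are more delicate here than in the theory of Kronheimer and Mrowka~\cite{KM}. The real Dirac operator is not complex-linear, so its spectral flow can be odd, and there is no evident way to compare parities in different real $\spinc$ structures.

For the framed theory $\tHMR$, Li~\cite{Li26} obtained a relative mod-two grading under the hypothesis that the branched cover $Y\to Y/\tau$ is determined by an oriented Seifert surface $F$. Under the same hypothesis, Li and Manolescu~\cite[Theorem~1.1]{LM} lifted it to an absolute grading $\gr^{(2)}_F$. Their grading is computed on a particular four-manifold built from $F$, and they show that it depends on $F$ at most through its homology class. Li~\cite{LiAlex} has since used it to relate the theory to the Alexander polynomial.

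The hypothesis fails, for instance, for every homologically essential knot in a lens space of odd order. Here we remove it. We construct an absolute grading whenever the relative one exists, by a formula that holds on an arbitrary bounding four-manifold, even one with non-orientable fixed surface. We then show that the construction accounts for all gradings that are compatible with direct sums.

\subsection{Setup and notation}
A \emph{real manifold} is a compact oriented manifold $X$ of dimension three or four, with an orientation-preserving involution $\tau$ whose fixed set $Z$ has codimension two. We write $\pi\colon X\to X'$ for the quotient map, $w\in H^1(X'\setminus Z;\F_2)$ for the class of the double cover, and $\Z_w$ for the corresponding local system.

Throughout, $Y$ is a closed connected real 3-manifold. Its fixed set $C=C_1\sqcup\dots\sqcup C_n$ is non-empty, oriented and ordered, and $E$ denotes the exterior of $C$ in $Y'$. We make no homological assumption. Fix basepoints $p_k\in C_k$ and unit normal vectors $\nu_k$ at $p_k$. Together with the unit tangent $e_1$ of $C$, they determine positive frames at the basepoints.

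Following \cite{Li26,LM}, a \emph{marked triple} $\tsr=(\mathfrak s,T,\sr)$ consists of a $\spinc$ structure $\mathfrak s=(S,\rho)$, a conjugate-linear involution $\sr$ of $S$ covering $\tau$ with $\sr\rho(\xi)=\rho(\tau_*\xi)\sr$, and unitary isomorphisms $T_k$ from $(S_{p_k},\rho,\sr)$, in the given frame, to the standard Clifford module $\C^2$ with complex conjugation. An isomorphism class of marked triples is a \emph{relative real $\spinc$} (\RRSC) \emph{structure}. The framed gauge group $\mathcal G$ consists of the maps $u\colon Y\to U(1)$ with $u\circ\tau=\bar u$ and $u|_C=1$.

Two real configurations $\fa,\fb$ for the same marked triple have a relative index $\gr(\fa,\fb)\in\Z$. We say that \emph{the relative mod-two grading is defined} if $\gr(\fa,u\fa)$ is even for all $u\in\mathcal G$. An \emph{absolute grading} is an $\R/2\Z$-valued function $g$ on configurations which is invariant under isomorphisms of marked triples and satisfies $g(\fa)-g(\fb)=\gr(\fa,\fb)$. It grades each group $\tHMR(Y,\tau;\tsr)$ by a coset of $\Z/2$ in $\R/2\Z$.

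The following object will replace the Seifert surface.

\begin{definition}
A \emph{twist} on a real manifold $X$ is a Hermitian line bundle $\Theta$ on $X\setminus Z$, with a conjugate-linear isometric lift $\sq$ of $\tau$ such that $\sq^2=-1$, and with a $\sq$-invariant unitary connection that is flat near $Z$. Its Chern form, extended by zero over $Z$, is denoted by $\theta$. The twist is \emph{flat} if $\theta=0$.
\end{definition}

Flat twists on $Y$ correspond to homomorphisms $\pi_1(E)\to\Pin(2)=U(1)\sqcup jU(1)$ lifting $w$, up to conjugation by $U(1)$. In particular, a lift $\chi\in H^1(E;\Z/4)$ of $w$ gives a flat twist $\Theta_\chi$, with image $\langle j\rangle$. Such a lift exists if and only if $w^2=0$. A Seifert surface $F$ defining the cover gives a lift $\chi_F$, by counting intersections modulo four.

\subsection{The closed case}
Tensoring a real $\spinc$ structure with a twist makes the Dirac operator quaternionic away from $Z$. The parity of its index is therefore governed by a neighbourhood of $Z$. We will see that the two structures together induce a $\Pin^-$ structure on $Z$. Let $\beta(Z)\in\Z/8$ be its Brown invariant.

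\begin{theorem}\label{thm:closed}
Let $X$ be a closed real 4-manifold with a real $\spinc$ structure $\tf$ and a twist $\Theta$. Then
\begin{equation}\label{eq:closed}
 \bigl(c_1(\tf)+2\theta\bigr)^2-\sigma(X)+Z\cdot Z\equiv 2\beta(Z)\pmod{16\Z}.
\end{equation}
\end{theorem}

\subsection{The absolute grading}
Let $\Theta$ be a flat twist on $Y$. A \emph{marking} of $\Theta$ is a choice of one of two unit vectors near each basepoint (\S\ref{ss:local}). It matters only up to a simultaneous sign, so there is nothing to choose when $C$ is a knot. A \emph{cap} is a connected real 4-manifold $W$ with $\partial W=-Y$, together with a real $\spinc$ structure $\tf$ extending $(\mathfrak s,\sr)$ and a twist extending $\Theta$. The extended twist need not be flat. The markings allow us to close up the fixed surface $Z\subset W$ to a $\Pin^-$ surface $\Zh$ (\S\ref{ss:planar}).

Let $\gr_{SW}(\fa;W,\tf)$ be the real Seiberg--Witten index with Atiyah--Patodi--Singer (APS) boundary condition at $\fa$. Put $\iota_R(W)=b^+_R(W)-b^1_R(W)$, where the subscript refers to the $(-1)$-eigenspace of $\tau^*$. If $w$ has a lift $\chi$ to $\Z/4$ on $W'\setminus Z$, define $\iota_\chi(W)$ in the same way from the $i$-eigenspace of the complex cohomology of the fourfold branched cover.

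\begin{theorem}\label{thm:main}
Let $Y$ be any real 3-manifold as above.
\begin{enumerate}[label=(\roman*)]
\item The relative mod-two grading is defined for one \RRSC\ structure if and only if it is defined for all of them, if and only if $Y$ has a flat twist. This happens exactly when $w^2$ vanishes on $H_2(E;\Z_w)$, and then there is a flat twist with finite holonomy.

\item A marked flat twist $\Theta$ and a framing of $C\subset Y$ determine an absolute grading of $\tHMR(Y,\tau;\tsr)$ for every $\tsr$, given by
\begin{equation}\label{eq:grTheta}
 \gr_\Theta(\fa)=\gr_{SW}(\fa;W,\tf)+\iota_R(W)
 +\frac12\int_W\bigl(c_1(\tf)+\theta\bigr)\wedge\theta
 +\frac{Z\cdot Z-2\beta(\Zh)}{8}\ \in\R/2\Z.
\end{equation}
Here $Z\cdot Z$ is taken relative to the framing. Caps always exist, and the value does not depend on the cap. It is rational if $\Theta$ has finite holonomy. Changing the framing adds a constant.

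\item Suppose that $w$ lifts to $\chi\in H^1(E;\Z/4)$. Orient $C$ so that $\chi=1$ on its meridians, and mark $\Theta_\chi$. Then there are caps over which the lift $\chi$ extends, and on any of them
\begin{equation}\label{eq:grchi}
 \gr_\chi(\fa)=\gr_{SW}(\fa;W,\tf)+\iota_\chi(W)+\Arf(\Zh)\ \in\Z/2
\end{equation}
computes the same absolute mod-two grading. It requires no framing, and differs from $\gr_{\Theta_\chi}$ by a constant independent of $\tsr$.

\item Suppose that the cover is determined by a connected oriented Seifert surface $F$. With the frames, marking and framing given by $F$, the grading $\gr_{\Theta_{\chi_F}}$ equals the grading $\gr_F^{(2)}$ of \cite{LM}.
\end{enumerate}
\end{theorem}

Because the cap is arbitrary, we also obtain the grading shift of a cobordism (Proposition~\ref{prop:cobordism}).

\subsection{Uniqueness and dependence on the Seifert surface}
A relative grading can always be lifted arbitrarily, one \RRSC\ structure at a time. To say in what sense Theorem~\ref{thm:main} is optimal, we need a condition that links different structures.

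Let $\mathscr H\cong H_1(E;\Z_w)$ be the group of Real line bundles on $Y$ equipped with a real unit section over $C$. It acts on \RRSC\ structures by tensor product, and the action is transitive when $C$ is a knot. We write $\tsr+\gamma$ for the action of the class of an oriented curve $\gamma\subset Y\setminus C$.

\begin{definition}\label{def:additive}
An absolute grading $g$ on an orbit $\mathscr O$ of $\mathscr H$ is \emph{additive} if the following holds. Let $\tsr\in\mathscr O$ and $L_a,L_a'\in\mathscr H$ for $1\le a\le m$, and let $\phi\colon\bigoplus L_a\to\bigoplus L'_a$ be a unitary Real isomorphism that is the identity over $C$. Then, for all real $\spinc$ connections $B_a$ on $\tsr\otimes L_a$ and $B_a'$ on $\tsr\otimes L_a'$,
\begin{equation}\label{eq:additive}
 \sum_a g(B_a,0)-\sum_a g(B'_a,0)\equiv
 \SF\Bigl(\bigoplus_a D_{B_a},\ \phi^*\bigoplus_a D_{B'_a}\Bigr)\pmod{2\Z},
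\end{equation}
where $\SF$ is the spectral flow along the linear path.
\end{definition}

For $m=1$, this only says that $g$ lifts the relative grading. Additivity asks for the same compatibility in higher rank.

\begin{theorem}\label{thm:classification}
For every orbit $\mathscr O$, the assignment $\Theta\mapsto\gr_\Theta$ is a bijection
\[
 \{\text{flat twists on }Y\}/\text{isomorphism}\ \longrightarrow\
 \{\text{additive gradings on }\mathscr O\}/\text{constants}.
\]
The classes that contain a $\Z/2$-valued grading are exactly those of the twists $\Theta_\chi$. In particular, an additive $\Z/2$-valued grading exists if and only if $w$ lifts to $\Z/4$.
\end{theorem}

The proof shows that the possible dependence on $[F]$ in \cite[Theorem~1.1]{LM} does occur, and that it is exactly a dependence on $[F]$ modulo four.

\begin{corollary}\label{cor:seifert}
Let $F_0,F_1$ be connected Seifert surfaces for the oriented link $C$, both defining the cover, and isotoped so that they give the same frames at the basepoints. Then $[F_1]-[F_0]=2y$ for some $y\in H_2(Y';\Z)$, and $\delta=\gr^{(2)}_{F_1}-\gr^{(2)}_{F_0}$ satisfies
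\begin{equation}\label{eq:seifert}
 \delta(\tsr+\gamma)-\delta(\tsr)=y\cdot\pi_*\gamma\pmod 2.
\end{equation}
If $[F_1]\not\equiv[F_0]\pmod 4$, then $\delta$ is non-constant on every orbit. If $[F_1]\equiv[F_0]\pmod 4$, the two gradings agree after a relabelling $T_k\mapsto\pm T_k$ of the marked triples, and for a knot they are equal.
\end{corollary}

\subsection{Comparison to earlier work}
In the real Heegaard Floer homology of Guth and Manolescu~\cite{GM}, Srivastava~\cite{Sri} constructed an absolute mod-two grading in the presence of a Seifert surface. Bonciocat~\cite{Bon} found the exact obstruction to a \emph{relative} mod-two grading in that theory, and observed that it vanishes when $w$ lifts to $\Z/4$. The homological condition in Theorem~\ref{thm:main}(i) is equivalent to his, so that criterion is the monopole counterpart of his result. He also asks whether the gradings in different real $\spinc$ structures can be compared outside Srivastava's setting. Theorems~\ref{thm:main} and~\ref{thm:classification} address this question for monopoles; we prove nothing about the Heegaard Floer groups.

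The idea of correcting the index by an Arf invariant of the fixed surface, and the device of closing up that surface with a marked planar piece, are due to Li and Manolescu~\cite{LM}. The terms $\iota_R$ and $\iota_\chi$ are modelled on \cite[\S25.4]{KM}. Theorem~\ref{thm:closed} combines the quaternionic argument familiar from Rokhlin's theorem with the congruence of Guillou and Marin~\cite{GuM}, in the formulation of Kirby and Taylor~\cite{KT}.

\subsection{Organization of the paper}
Section~\ref{sec:caps} constructs caps and recalls the normalized index. Section~\ref{sec:pin} defines the $\Pin^-$ structure on the fixed surface and proves Theorem~\ref{thm:closed}. The remaining results are proved in Section~\ref{sec:grading}, and Section~\ref{sec:examples} gives examples.

\subsection{Notational conventions}
Metrics and connections are invariant, and all data are products near the boundary. A configuration includes a perturbation, which is zero for those written $(B,0)$. As in \cite[\S2.4]{LM}, spectral projections and spectral flows are taken after shifting the operators by $-\epsilon$, for small $\epsilon>0$.

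\section{Caps and the normalized APS index}\label{sec:caps}

\subsection{The local model}\label{ss:local}
Let $X$ be a real manifold and $N$ the normal bundle of $Z$. Let $U$ be a tubular neighbourhood of $Z$, identified with the disc bundle of $N$ so that $\tau$ acts by $-1$, and put $U^*=U\setminus Z$. We shrink $U$ when necessary. A Hermitian line bundle with a conjugate-linear isometric lift $\sq$ of $\tau$ is \emph{Real} if $\sq^2=1$, and \emph{Quaternionic} if $\sq^2=-1$.

Consider a flat bundle of either kind on $U^*$. Orient $N$ locally, and let $R_\varphi$ be parallel transport along the rotation by $\varphi$. It commutes with $\sq$. The map
\[
 \kappa=R_{-\pi}\circ\sq
\]
is parallel, and is a conjugate-linear isometry of each fibre. Every such isometry of a complex line is an involution, so
\begin{equation}\label{eq:monodromy}
 R_{2\pi}=\sq^2 .
\end{equation}
Thus a flat Real line bundle on $U^*$ extends uniquely to a flat Real line bundle on $U$. A twist, on the other hand, has holonomy $-1$ around $Z$, and reversing the orientation of $N$ changes the sign of its $\kappa$.

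On $Y$, the orientation of $C$ orients $N$. Regard $\nu_k$ as a point of $\partial U$.

\begin{definition}
A \emph{marking} of a twist $\Theta$ on $Y$ is a choice, for each $k$, of one of the two unit vectors $\vartheta_k\in\Theta_{\nu_k}$ fixed by $\kappa$.
\end{definition}

Suppose that $\chi$ lifts $w$ to $\Z/4$. Let $P\to X'\setminus Z$ be the associated fourfold cover, with generating deck transformation $t$. Then
\[
 \Theta_\chi=(P\times\C)/\bigl((x,z)\sim(t^2x,-z)\bigr),\qquad \sq[x,z]=[tx,\bar z].
\]
Since $\chi=\pm1$ on meridians, the condition $\chi=1$ orients $N$, and hence $Z$. For this orientation $\kappa[x,z]=[x,\bar z]$. So the $\kappa$-fixed unit vectors are the points of $P$, and a marking is a lift of each $\nu_k$ to $P$.

\subsection{Extensions}

\begin{lemma}\label{lem:extension}
Let $X$ be a real manifold.
\begin{enumerate}[label=(\alph*)]
\item Every Quaternionic line bundle on $X\setminus Z$ has a connection that makes it a twist. This connection can be chosen to extend any given one on $\partial X$.
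\item A real $\spinc$ structure on the union of $X\setminus Z$ and a collar of $\partial X$ extends over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a ball in $Z$, the involution is isotopic to the identity through rotations. By Mayer--Vietoris, $U$ and $U^*$ have no anti-invariant real cohomology. The same holds for their intersections with $\partial X$, and hence for the corresponding pairs. The curvature of an invariant connection is closed and anti-invariant. If it vanishes on $U^*$ near $\partial X$, it therefore has an anti-invariant primitive on $U^*$ that vanishes near $\partial X$. Subtracting a cut-off of this primitive from the connection proves (a).

For (b), apply the same argument first on $U\cap\partial X$ and then on $U^*$. This gives a real $\spinc$ connection whose determinant is flat near $Z$. The part of $U$ over a ball in $Z$ has a spin structure, with a real structure given by charge conjugation composed with a lift of $\tau$. Away from $Z$, the given structure is the tensor product of this one with a flat Real line bundle, which extends across $Z$ by \eqref{eq:monodromy}. The resulting local extension is the only one over which the connection extends. So the local extensions agree with each other, and with the given one on the collar.
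\end{proof}

On the free part of $X$, Quaternionic line bundles and real $\spinc$ structures can be described in the quotient. They are lifts of structure group along
\[
 \Pin(2)\to\Z/2
 \qquad\text{and}\qquad
 \mathrm{Spin}(d)\times_{\pm1}\Pin(2)\to SO(d)\times\Z/2,\quad d=\dim X,
\]
respectively; for the second, compare \cite{Nak}. In both cases the kernel is $U(1)$, on which $\Z/2$ acts by inversion. The only obstruction to constructing or extending a lift therefore lies in third cohomology with coefficients in $\Z_w$. Since $\partial E\neq\emptyset$, we have $H^3(E;\Z_w)=0$. By Lemma~\ref{lem:extension}, $Y$ always has a real $\spinc$ structure and a twist, though the twist may not be flat.

\subsection{Caps and line bundles}

\begin{proposition}\label{prop:cap}
There is a simply connected real 4-manifold $W$ with $\partial W=-Y$ over which every real $\spinc$ structure and every twist on $Y$ extend. Given a lift $\chi$ of $w$ to $\Z/4$, we can choose $W$ so that the lift extends as well. The same statements hold with $\partial W=Y$.
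\end{proposition}

\begin{proof}
Let $(m,\psi)$ be $(2,w)$ or $(4,\chi)$, and orient $C$ so that $\psi=1$ on its meridians. Each $C_k$ has a longitude on which $\psi$ vanishes. In the corresponding normal coordinate $z$, the $m$-fold cover is given by $v^m=z$. Hence the flat line bundle associated with the cover extends to a line bundle $L$ on $Y'$, and the branched cover is $\{v\in L: v^m=s\}$, where $s$ is a section of $L^m$ vanishing transversely along $C$.

Let $W'$ be a 2-handlebody with boundary $-Y'$. Since $H^3(W',Y';\Z)=0$, the bundle $L$ extends over $W'$. A generic extension of $s$ vanishes along an oriented surface $Z$. So $\psi$ extends to $\pi_1(W'\setminus Z)$, with value $1$ on all oriented meridians.

As $W'$ is simply connected, this group is generated by finitely many based oriented meridians, among which we include one for each component of $Z$. Attach an oriented tube to $Z$ along the arc formed by the basing paths of two of them. The effect on the group is to identify these two meridians \cite{Boy}, so $\psi$ survives. After finitely many steps, $Z$ is connected and $\pi_1(W'\setminus Z)$ is cyclic, generated by a meridian $\mu$. Let $W$ be the double branched cover. It is simply connected, because $\pi_1(W\setminus Z)$ is generated by the meridian $\mu^2$.

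Let $E_W$ be the exterior of $Z$ in $W'$. Its boundary is the union of $E$ and a circle bundle $Q$ over $Z$. By duality,
\[
 H^3(E_W,E;\Z_w)\cong H_1(E_W,Q;\Z_w).
\]
A cyclic group whose generator acts on $\Z$ by $-1$ has vanishing first homology with these coefficients, so $H_1(E_W;\Z_w)=0$. Since $Q$ is connected, the map $H_0(Q;\Z_w)\to H_0(E_W;\Z_w)$ is an isomorphism $\Z/2\to\Z/2$. The obstruction group above is therefore zero. Both kinds of structure extend over $W\setminus Z$, and Lemma~\ref{lem:extension} completes the extension. The argument for the other orientation is the same.
\end{proof}

The \emph{norm} of a Hermitian line bundle $K$ on a real manifold is $\Nm K=K\otimes\tau^*\overline K$. Exchanging the factors makes it a Real line bundle, with a canonical real unit section over the fixed set. For an oriented curve $\gamma\subset Y\setminus C$, let $K_\gamma$ be the line bundle Poincar\'e dual to $\gamma$.

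\begin{lemma}\label{lem:norm}
There is an isomorphism $\mathscr H\cong H_1(E;\Z_w)$ taking $\Nm K_\gamma$ to the image of $[\gamma]$, and every element of $\mathscr H$ has this form. If $W$ is as in Proposition~\ref{prop:cap}, then $K_\gamma$ extends over $W$. Consequently every element of $\mathscr H$ extends to a Real line bundle on $W$ with a real unit section over $Z$.
\end{lemma}

\begin{proof}
Real line bundles over a free involution are classified by their twisted Chern classes \cite{Kahn}. Hence $\mathscr H\cong H^2(E,\partial E;\Z_w)\cong H_1(E;\Z_w)$, where a bundle corresponds to the zero set of a generic real section that is positive along $C$. For $\Nm K_\gamma$ we may take a section vanishing on $\gamma-\tau\gamma$. The coefficient sequence $0\to\Z\to\Z[\Z/2]\to\Z_w\to0$ gives an exact sequence
\[
 H_1(Y\setminus C;\Z)\to H_1(E;\Z_w)\to H_0(E;\Z)\xrightarrow{\ 2\ }H_0(Y\setminus C;\Z),
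\]
so the first map is onto. Finally, $K_\gamma$ extends because $H^3(W,Y;\Z)\cong H_1(W;\Z)=0$.
\end{proof}

\subsection{The normalized index}\label{ss:index}
For a cap $W$, put
\[
 \mathcal I_\tf(\fa)=\gr_{SW}(\fa;W,\tf)+\iota_R(W)\in\Z .
\]
We use two properties of this integer, from \cite[\S\S2.4, 4.1]{LM}:
\begin{equation}\label{eq:index}
 \mathcal I_\tf(\fa)-\mathcal I_\tf(\fb)=\gr(\fa,\fb),\qquad
 \mathcal I_\tf(B,0)=\ind^{APS}_\C D^+_\tf .
\end{equation}
The first is additivity of the index. The second holds because the linearized operator at a reducible is the sum of a part on forms, of index $-\iota_R(W)$, and the real Dirac operator, whose complexification is $D^+_\tf$.

For a real cobordism $W\colon Y_-\to Y_+$, and for $*=R$ or $\chi$, set
\begin{equation}\label{eq:iota}
 \iota_*(W)=\tfrac12\bigl(e(W')-e(Z)+\sigma_*(W)+b^1_*(Y_+)-b^1_*(Y_-)\bigr).
\end{equation}
Here $e$ is the Euler characteristic, and $\sigma_*$ is the signature of the relevant eigenspace. By Novikov additivity, $\iota_*$ is additive under composition. The number $e(W')-e(Z)$ is the Euler characteristic of either eigenspace. For a cap these eigenspaces vanish in degree zero, so duality and the exact sequence of the pair reduce \eqref{eq:iota} to $b^+_*-b^1_*$, as in the introduction.

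\section{Pin structures on fixed-point sets}\label{sec:pin}

\subsection{The induced structure}\label{ss:pin}
A $\Pin^-$ structure on $Z$ is a spin structure on $TZ\oplus\det TZ$. The Brown invariant is an isomorphism $\beta\colon\Omega_2^{\Pin^-}\to\Z/8$, equal to $4\Arf$ on spin surfaces; see \cite{KT}. Let $p\colon\mathbb S(N)\to Z$ be the unit normal bundle. The orientation of $X$ identifies $\det N$ with $\det TZ$, so that
\[
 T\mathbb S(N)\cong p^*(TZ\oplus\det TZ),\qquad p^*(TX|_Z)\cong\R\oplus T\mathbb S(N).
\]
Thus $\Pin^-$ structures on $Z$ pull back to spin structures on $\mathbb S(N)$. The ones that arise are those which are non-bounding on the fibres.

In dimensions three and four, a reduction of a $\spinc$ structure to a spin structure is the same as a \emph{charge conjugation}, that is, a conjugate-linear isometry of the spinor bundle commuting with Clifford multiplication. Let $\tf=(S,\rho,\sr)$ be a real $\spinc$ structure on $X$. For a local orientation of $N$, with positive frame $(n_1,n_2)$, put
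\[
 \cc=\rho(n_1)\rho(n_2)\,\sr\colon S|_Z\to S|_Z .
\]
Conjugation by $\rho(n_1)\rho(n_2)$ takes $\rho(\xi)$ to $\rho(\tau_*\xi)$, and so does conjugation by $\sr$. Hence $\cc$ is a charge conjugation along $Z$. It changes sign with the orientation of $N$.

\begin{lemma}\label{lem:pin}
Let $\Theta$ be a twist on $X$. Then $\cc\otimes\kappa$ is a globally defined charge conjugation on $p^*S\otimes\Theta$. The resulting spin structure on $\mathbb S(N)$ is pulled back from a $\Pin^-$ structure on $Z$.
\end{lemma}

\begin{proof}
The sign ambiguities of $\cc$ and $\kappa$ cancel. Fix a frame $f$ of $T_zZ$, and orient $N_z$ accordingly. At a point $n_1\in\mathbb S(N_z)$, the spin lifts of the frame $(f,n_1,n_2)$ are the pairs
\begin{equation}\label{eq:lifts}
 (T,\vartheta)\quad\text{modulo}\quad (T,\vartheta)\sim(-T,-\vartheta).
\end{equation}
Here $T$ is one of the two unitary isomorphisms from $(S_z,\rho,\sr)$, in this frame, to the standard model, and $\vartheta\in\Theta_{n_1}$ is a $\kappa$-fixed unit vector. When $n_1$ goes once around the fibre, $T$ changes sign because the frame makes a full turn, and $\vartheta$ changes sign by \eqref{eq:monodromy}. So the double cover is trivial along the fibres, and it descends to $Z$.
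\end{proof}

Tensoring $\tf$ with a Real line bundle that has a real unit section over $Z$ does not change this $\Pin^-$ structure. The construction also commutes with restriction to the boundary, because $\rho(n_1)\rho(n_2)$ is the same operator for the three- and four-dimensional Clifford multiplications.

\subsection{Index and Pin structures}
We use the following result. Sign conventions for $\beta$ vary, and we adopt the one in which it holds as stated.

\begin{theorem}[Guillou--Marin~\cite{GuM}; see {\cite[\S6]{KT}}]\label{thm:GM}
Let $Z$ be a closed surface in a closed oriented 4-manifold $X$. Suppose that $X\setminus Z$ has a spin structure whose restriction to $\mathbb S(N)$ is pulled back from a $\Pin^-$ structure on $Z$. Then $Z\cdot Z-\sigma(X)\equiv2\beta(Z)\pmod{16}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Choose $U$ so that $\theta$ vanishes on a neighbourhood of $U$, and a metric that is a product near $\partial U$. As in Lemma~\ref{lem:extension}, choose a real connection on $\tf$ whose determinant is flat on a neighbourhood of $U$.

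Charge conjugations are the unit sections of the determinant line bundle. The section $\cc$ is parallel along $Z$, since the connection is invariant and $Z$ is totally geodesic. By flatness, it extends to a parallel section near $U$, defined up to the same sign. Then $\cc\otimes\kappa$ is a parallel charge conjugation on $\tf\otimes\Theta$ near $\partial U$. In other words, the connection on $\tf\otimes\Theta$ is there the spin connection for the spin structure of Lemma~\ref{lem:pin}.

Let $X_0=X\setminus\operatorname{int}U$, and let $V$ be a compact spin 4-manifold with spin boundary $\partial U$. We do not ask for an involution on $V$. The closed manifold $X_0\cup V$ has a $\spinc$ structure, whose Chern form is $c_1(\tf)+2\theta$ on $X_0$ and zero on $V$. By \cite{APS}, its Dirac index equals
\[
 \ind^{APS}_\C D^+_{X_0}+\ind^{APS}_\C D^+_{V}+\dim_\C\ker D_{\partial U},
\]
where in this formula both indices use the unshifted APS condition. The last two terms are even, because the operators are spin Dirac operators. On $X_0$, the map $\sr\otimes\sq$ acts on sections conjugate-linearly, with square $-1$. It commutes with the Dirac operator and with the boundary operator, so the kernel and cokernel are quaternionic. The first term is therefore even as well, and the index theorem gives
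\begin{equation}\label{eq:outer}
 \bigl(c_1(\tf)+2\theta\bigr)^2-\sigma(X_0)-\sigma(V)\in16\Z .
\end{equation}
Theorem~\ref{thm:GM}, applied to $Z\subset U\cup(-V)$, gives
\begin{equation}\label{eq:inner}
 Z\cdot Z-\sigma(U)+\sigma(V)\equiv2\beta(Z)\pmod{16}.
\end{equation}
Since $\sigma(X)=\sigma(X_0)+\sigma(U)$, the sum of \eqref{eq:outer} and \eqref{eq:inner} is \eqref{eq:closed}.
\end{proof}

\subsection{Closing up the fixed surface}\label{ss:planar}
Fix a marked triple $\tsr$ and a marked twist $\Theta$ on $Y$. Since $C$ is oriented, Lemma~\ref{lem:pin} gives a spin structure on $C$. By \eqref{eq:lifts}, the pair $(T_k,\vartheta_k)$ is a spin lift of $e_1(p_k)$. The \emph{boundary type} $\lambda\in\F_2^n$ is defined by setting $\lambda_k=1$ when $C_k$ is non-bounding. By Proposition~\ref{prop:cap}, $C$ bounds a $\Pin^-$ surface. As the non-bounding circle generates $\Omega_1^{\Pin^-}\cong\Z/2$, we have $\sum\lambda_k=0$.

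Two marked triples differ by a Real line bundle with a real unit vector at each basepoint, and their types differ by $w_1$ of its real part over $C$. So two \RRSC\ structures lie in the same orbit of $\mathscr H$ exactly when they have the same type. In particular, a knot has only one orbit.

For each $\lambda$ with $\sum\lambda_k=0$, Li and Manolescu \cite[\S\S3.5--3.6]{LM} fix a connected planar spin surface $G$ with boundary $C$ of type $\lambda$, together with spin lifts of the vectors $e_1(p_k)$ up to a simultaneous sign. We use their choice. All that matters, except in Theorem~\ref{thm:main}(iv), is that it depends only on $\lambda$ and the ordering. For a cap with fixed surface $Z$, let
\[
 \Zh=G\cup_C Z,
\]
where the structures over each $C_k$ are glued by the unique isomorphism that matches the lifts at $p_k$. A simultaneous change of all the signs is absorbed by the deck transformation of the spin structure on $G$.

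The following is a form of the cut-and-paste relation of \cite{KKNO}.

\begin{lemma}\label{lem:paste}
Let $A_1,A_2$ be $\Pin^-$ surfaces with boundary the spin manifold $C$, and let $B_1,B_2$ be $\Pin^-$ surfaces with boundary $-C$. Then
\[
 \beta(A_1\cup B_1)-\beta(A_1\cup B_2)=\beta(A_2\cup B_1)-\beta(A_2\cup B_2).
\]
\end{lemma}

\begin{proof}
Attach a round handle $C\times D^1\times D^1$ to $[0,1]\times\bigl((A_1\cup B_1)\sqcup(A_2\cup B_2)\bigr)$ along the two collars of $C$, so that the new end is $(A_1\cup B_2)\sqcup(A_2\cup B_1)$. The handle and the thickened collars form a product $C\times D$, where $D$ is a disc. The $\Pin^-$ structure extends over it as the product of the spin structures on $C$ and $D$. At the new end, each of the two gluing maps is the given one up to a sign. This sign is determined on $D$, so it is the same on all components of $C$, and it is absorbed by the deck transformation over $B_1$ or $B_2$. The lemma now follows from the bordism invariance of $\beta$.
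\end{proof}

\section{Absolute gradings from marked Brown invariants}\label{sec:grading}

\subsection{The grading}
Fix a marked flat twist $\Theta$ on $Y$ and a framing of $C$. On a cap, $\theta$ vanishes near the boundary, so it defines a class in $H^2(W,Y;\R)$ and the integral in \eqref{eq:grTheta} is a cohomological pairing.

\begin{proposition}\label{prop:welldefined}
The right-hand side of \eqref{eq:grTheta} is independent of the cap, and defines an absolute grading on configurations.
\end{proposition}

\begin{proof}
By \eqref{eq:index}, we may take $\fa=(B,0)$. Let $W_1,W_2$ be caps. By Proposition~\ref{prop:cap}, the same boundary data extend over some $W_0$ with $\partial W_0=Y$. For $a=1,2$, put $X_a=W_0\cup W_a$, with fixed surface $Z_0\cup Z_a$, and let
\[
 \Phi_a=\frac{c_1(\tf)^2-\sigma(X_a)}8+\frac12\int_{X_a}\bigl(c_1(\tf)+\theta\bigr)\wedge\theta
 +\frac{(Z_0\cup Z_a)^2-2\beta(Z_0\cup Z_a)}8\in\R/2\Z .
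\]
The values of \eqref{eq:grTheta} on $W_1$ and $W_2$ differ by $\Phi_1-\Phi_2$. For the index terms this follows from \eqref{eq:index} and the APS formula, in which the boundary contributions cancel. The integral and the normal Euler number are additive. For the Brown invariants, apply Lemma~\ref{lem:paste} with $A_1=G$ and $A_2=Z_0$. But $\Phi_1=\Phi_2=0$ by Theorem~\ref{thm:closed}.

An isomorphism of marked triples turns a cap for one triple into a cap for the other, and preserves every term of \eqref{eq:grTheta}. Hence $\gr_\Theta$ is invariant under isomorphisms, and in particular under $\mathcal G$. It lifts the relative index by \eqref{eq:index}.
\end{proof}

Now let $W\colon Y_-\to Y_+$ be a connected real cobordism, with a real $\spinc$ structure $\tf$ and a twist. Assume that the twist restricts to flat twists $\Theta_\pm$ on the ends, and that the ends carry markings and framings as above. Let $G_\pm$ be their planar surfaces. For the fixed surface $Z\subset W$, set
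\[
 \beta(Z)=\beta(G_-\cup Z\cup B)-\beta(G_+\cup B),
\]
where $B$ is any $\Pin^-$ surface with boundary $-C_+$. By Lemma~\ref{lem:paste}, this does not depend on $B$.

\begin{proposition}\label{prop:cobordism}
If $d$ is the formal dimension of the real Seiberg--Witten moduli space on $(W,\tf)$ from $\fa_-$ to $\fa_+$, then
\[
 \gr_{\Theta_-}(\fa_-)-\gr_{\Theta_+}(\fa_+)=d+\iota_R(W)+\frac12\int_W\bigl(c_1(\tf)+\theta\bigr)\wedge\theta+\frac{Z\cdot Z-2\beta(Z)}8 .
\]
\end{proposition}

\begin{proof}
Compute the grading of $\fa_+$ on a cap $W_+$, and that of $\fa_-$ on $W\cup W_+$. Take $B$ to be the fixed surface of $W_+$. All the other terms of \eqref{eq:grTheta} are additive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{(i) Existence of the relative grading}
If $Y$ has a flat twist, Proposition~\ref{prop:welldefined} shows that $\gr(\fa,u\fa)$ is even for every marked triple and every $u\in\mathcal G$.

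Conversely, suppose that this holds for one marked triple. Choose any twist $\Theta$ on $Y$, flat or not. Pull back $\Theta$ and $(\mathfrak s,\sr)$ to $S^1\times Y$, and call the latter $\tf$. For $u\in\mathcal G$, let $L_u$ be the Real line bundle on $S^1\times Y$ with clutching function $u$. Its Chern class is $x=\pm[dt]\cup[u]$, so $x^2=0$. Since $u|_C=1$, the structures $\tf$ and $\tf\otimes L_u$ induce the same $\Pin^-$ structure on $S^1\times C$. Subtracting the two instances of \eqref{eq:closed} and dividing by $8$, we get
\[
 \frac12\int_Y[u]\wedge c_1(\mathfrak s)+\int_Y[u]\wedge\theta\in2\Z .
\]
Up to sign, the first term is the Dirac index of $\tf\otimes L_u$, which is the spectral flow $\gr(\fa,u\fa)$. So the second term is even.

The anti-invariant form $\theta$ defines a class $\bar\theta\in H^2(E;\R_w)$. Every class $\bar u\in H^1(E,\partial E;\Z_w)$ is represented by some $u\in\mathcal G$, and
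\[
 \langle\bar u\cup\bar\theta,[E]\rangle=\frac12\int_Y[u]\wedge\theta\in\Z .
\]
By duality, $\bar\theta$ has integral periods on $H_2(E;\Z_w)$, so it comes from $H^2(E;\Z_w)$. Hence there is a Real line bundle $L$ on $Y\setminus C$ with a connection whose Chern form is $\theta$. Then $\Theta\otimes L^{-1}$ is a flat twist.

It remains to identify the homological condition. The extension $U(1)\to\Pin(2)\to\Z/2$ is induced from $\{\pm1\}\to\Z/4\to\Z/2$. The obstruction to a flat twist is therefore the image of $w^2$ in
\[
 H^2(E;U(1)_w)\cong\Hom\bigl(H_2(E;\Z_w),U(1)\bigr),
\]
where $U(1)$ is discrete. The same argument applies with $U(1)$ replaced by the divisible group of roots of unity. As $\pi_1(E)$ is finitely generated, it then produces a flat twist with finite holonomy. \qed

\subsubsection*{(ii) The grading on Floer homology}
Caps exist by Proposition~\ref{prop:cap}, and Proposition~\ref{prop:welldefined} assigns a grading to each generator of the framed complex. The differential counts trajectories of index one, so it has degree $-1$. The maps that compare different metrics and perturbations count solutions of index zero on a cylinder. They have degree zero by Proposition~\ref{prop:cobordism}. Thus $\gr_\Theta$ descends to $\tHMR$.

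Suppose that the holonomy group of $\Theta$ has order $2m$. On a cap, $\Theta^{2m}$ extends over $Z$ and has a parallel trivialization over $Y$. So $2m[\theta]$ is an integral class in $H^2(W,Y;\R)$, and $\gr_\Theta$ is rational. Finally, adding a full turn to the framing of one component changes only $Z\cdot Z$, and changes it by $\pm1$, with a sign that is the same for all components and all caps. \qed

\subsubsection*{(iii) The mod-two grading}
Proposition~\ref{prop:cap} gives caps over which $\chi$ extends. On such a cap we use the twist $\Theta_\chi$, so $\theta=0$. The surface $Z$ is oriented compatibly with $C$, so $\Zh$ is spin and $\beta(\Zh)=4\Arf(\Zh)$. The difference between \eqref{eq:grchi} and \eqref{eq:grTheta} is therefore
\[
 c(W)=\iota_\chi(W)-\iota_R(W)-\tfrac18\,Z\cdot Z .
\]
This does not involve $\tf$, and it suffices to show that it is independent of $W$. By \eqref{eq:iota} it is additive, so we only need to check that it vanishes on a closed manifold $X$.

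Consider an $m$-fold cyclic cover of $X'$, branched along an oriented surface $Z'$ with monodromy $1$ on its meridians. By \cite[Lemma~2.1]{CG}, the signature of the $e^{2\pi ia/m}$-eigenspace is
\[
 \sigma(X')-\frac{2a(m-a)}{m^2}\,Z'\cdot Z' .
\]
Take $m=4$ and $Z'=\pi(Z)$, so that $Z'\cdot Z'=2\,Z\cdot Z$. The cases $a=1$ and $a=2$ give
\[
 \iota_\chi(X)-\iota_R(X)=\tfrac12\bigl(\sigma_\chi(X)-\sigma_R(X)\bigr)
 =\tfrac12\bigl(\tfrac12-\tfrac38\bigr)Z'\cdot Z'=\tfrac18\,Z\cdot Z,
\]
as required. \qed

\subsubsection*{(iv) Comparison with the Seifert cap}
The cap used in \cite[\S2]{LM} is the double cover of $([0,1]\times Y')\cup M$, where $\partial M=-Y'$, branched along a pushed-in copy of $F$. Its branch cut is $[0,\frac12]\times F$. Counting intersections with the cut modulo four extends $\chi_F$, so we may take $\theta=0$.

The fourfold cover is trivial over the push-off of the cut in the direction normal to $F$. Choose one sheet over this push-off. On $Y$, it determines the vectors $\nu_k$, the marking and the framing; this is the meaning of ``given by $F$'' in the statement. Along $Z$, it determines the normal framing $(n_1,n_2)$ used in \cite[\S3.1]{LM}, together with a $\kappa$-fixed unit section of $\Theta$ over $n_1$ that extends the marking. In particular $Z\cdot Z=0$, and
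\[
 \gr_{\Theta_{\chi_F}}(\fa)=\mathcal I_\tf(\fa)+\Arf(\Zh).
\]
This is the formula defining $\gr_F^{(2)}$, provided that the two marked spin structures on $Z$ agree.

Let $x$ be a unit tangent vector at $z\in Z$. By \eqref{eq:lifts}, our spin lifts of $x$ are the two isomorphisms $T$ from $(S_z,\rho,\sr)$ to the standard model, in the frame determined by $x$ and $(n_1,n_2)$. In \cite[Lemma~3.1]{LM}, the lifts of $x$ are two unit spinors $\pm\psi$, obtained by linear algebra from $(S_z,\rho,\sr)$ and the same frame. Let $\pm\psi_0$ be these spinors in the standard model. Then $T\mapsto T^{-1}\psi_0$ is an isomorphism between the two spin structures. By \cite[Appendix~A]{LM}, the marking used there is $(T_k^{-1}\psi_0)_k$, up to a simultaneous sign. This is the image of our marking. \qed

\subsection{Proof of Theorem~\ref{thm:classification}}
An additive grading on $\mathscr O$ forces the relative mod-two grading to be defined. By Theorem~\ref{thm:main}(i), both sets in the statement are empty if there is no flat twist. So let $\Theta$ be a flat twist.

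We compute on the manifold $W$ of Proposition~\ref{prop:cap}. Fix $\tsr\in\mathscr O$ and an extension $\tf$, and extend the elements of $\mathscr H$ as in Lemma~\ref{lem:norm}. The surface $\Zh$ is then the same for all structures in $\mathscr O$. In particular, the class of $\gr_\Theta$ modulo constants on $\mathscr O$ does not depend on the marking or the framing.

\subsubsection*{Additivity}
In the notation of Definition~\ref{def:additive}, let $V=\bigoplus L_a$ and $V'=\bigoplus L_a'$, as bundles on $W$. Fix a real connection on $\tf$. The $B_a$ and $B_a'$ determine connections on $V|_Y$ and $V'|_Y$, which we extend to direct sum connections $\alpha$ and $\alpha'$. Write $\ind(\alpha)$ for the APS index of $D^+_\tf$ coupled to $\alpha$. For $g=\gr_\Theta$, the left-hand side of \eqref{eq:additive} is
\begin{equation}\label{eq:lhs}
 \ind(\alpha)-\ind(\alpha')+\int_W\bigl(c_1(V)-c_1(V')\bigr)\wedge\theta .
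\end{equation}
The map $\phi$ over $Y$ and the identity over $Z$ extend to a unitary Real isomorphism $\phi\colon V\to V'$ over a neighbourhood of $Y\cup Z$. Choose a connection $\alpha''$ on $V'$ equal to $\phi_*\alpha$ near $Y\cup Z$. Up to sign, $\ind(\alpha'')-\ind(\alpha')$ is the spectral flow in \eqref{eq:additive}. By the APS formula, replacing $\alpha'$ with $\alpha''$ turns \eqref{eq:lhs} into
\begin{equation}\label{eq:relative}
 \int_W\bigl(\ch(\alpha)-\ch(\alpha'')\bigr)\,e^{c_1(\tf)/2+\theta}.
\end{equation}
We must show that this number is even.

Let $W^\circ\subset W\setminus(Y\cup Z)$ be a compact invariant submanifold of codimension zero, so large that $\alpha''=\phi_*\alpha$ near its boundary and outside it. Its double is a closed manifold with a free involution. The $\spinc$ structure $\tf\otimes\Theta$ doubles, together with its lift $\sr\otimes\sq$ of square $-1$. The Dirac operator coupled to any Real bundle on the double is thus quaternionic, and has even index. By the index theorem, \eqref{eq:relative} is the difference of the indices for $V\cup_\phi V'$ and $V'\cup V'$. So $\gr_\Theta$ is additive.

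\subsubsection*{Dependence on the twist}
Let $\fa$ and $\fa'$ be configurations for $\tsr$ and $\tsr+\gamma$, and let $K$ be an extension of $K_\gamma$ over $W$. We have $c_1(\Nm K)=c_1(K)-\tau^*c_1(K)$ and $\tau^*\theta=-\theta$. Hence
\begin{equation}\label{eq:shift}
 \gr_\Theta(\fa')-\gr_\Theta(\fa)=\mathcal I_{\tf\otimes\Nm K}(\fa')-\mathcal I_\tf(\fa)+2\int_Wc_1(K)\wedge\theta .
\end{equation}
Let $\Lambda$ be a line bundle on $W$ with a connection that is flat near $Y$, and let $\eta$ be its Chern form. Stokes' theorem, on a surface dual to $c_1(K)$ with boundary $-\gamma$, gives
\[
 \exp\Bigl(2\pi i\int_Wc_1(K)\wedge\eta\Bigr)=\hol_\Lambda(\gamma)^{-1}.
\]
Let $\Theta'$ be a second flat twist, also extended over $W$. By \eqref{eq:monodromy}, the bundles $\Theta'\otimes\Theta^{-1}$ and $\Theta^2$ extend across $Z$, so either may serve as $\Lambda$. The difference $\delta=\gr_{\Theta'}-\gr_\Theta$ depends only on the \RRSC\ structure, and \eqref{eq:shift} yields
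\begin{align}
 \exp\Bigl(\pi i\bigl(\delta(\tsr+\gamma)-\delta(\tsr)\bigr)\Bigr)&=\hol_\Theta(\gamma)/\hol_{\Theta'}(\gamma),\label{eq:change}\\
 \exp\Bigl(2\pi i\bigl(\gr_\Theta(\fa')-\gr_\Theta(\fa)\bigr)\Bigr)&=\hol_\Theta(\gamma)^{-2}.\label{eq:fraction}
\end{align}

\subsubsection*{Bijectivity}
Let $L_1,L_2\in\mathscr H$. Away from $C$, the real sections of $L_1\oplus L_2$ are the sections of a real vector bundle of rank four over a three-manifold. So the section $(0,1)$ over $C$ extends to a real unit section over $Y$. Its orthogonal complement is the determinant line, and we obtain an isomorphism
\[
 L_1\oplus L_2\cong(L_1\otimes L_2)\oplus\C
\]
that is the identity over $C$. If $\delta$ is the difference of two additive gradings, it follows that
\[
 \delta(\tsr\otimes L_1)+\delta(\tsr\otimes L_2)=\delta(\tsr\otimes L_1\otimes L_2)+\delta(\tsr).
\]
Thus, up to a constant, any additive grading differs from $\gr_\Theta$ by a homomorphism $\mathscr H\to\R/2\Z$.

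On the other hand, flat twists form a torsor over the group of flat Real line bundles on $Y\setminus C$, which is
\[
 H^1(E;U(1)_w)\cong\Hom\bigl(H_1(E;\Z_w),U(1)\bigr)\cong\Hom(\mathscr H,U(1)).
\]
By \eqref{eq:change} and Lemma~\ref{lem:norm}, tensoring $\Theta$ with the character $e^{-\pi ih}$ changes $\gr_\Theta$ by the homomorphism $h\colon\mathscr H\to\R/2\Z$, up to a constant. This proves that the assignment is bijective.

\subsubsection*{Integrality}
By \eqref{eq:fraction}, a constant shift of $\gr_\Theta$ is $\Z/2$-valued on $\mathscr O$ if and only if the holonomy of $\Theta$ on $Y\setminus C$ lies in $\{\pm1\}$. This means that the image of $\pi_1(E)\to\Pin(2)$ is cyclic of order four, and so is conjugate under $U(1)$ to $\langle j\rangle$. Equivalently, $\Theta\cong\Theta_\chi$ for a lift $\chi$ of $w$. \qed

\subsection{Proof of Corollary~\ref{cor:seifert}}
The class $[F_1]-[F_0]$ lies in $H_2(Y';\Z)\cong\Hom(H_1(Y'),\Z)$. It has even intersection with every loop, since the two surfaces define the same cover. So it equals $2y$ for some $y$. The holonomy of $\Theta_\chi$ along $\gamma$ is $i^{\chi(\pi_*\gamma)}$. Therefore \eqref{eq:seifert} follows from \eqref{eq:change} and Theorem~\ref{thm:main}(iv).

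Every class in $H_1(Y')$ has the form $\pi_*\gamma$, because a loop in $E$ lifts after we add a meridian if necessary. Hence $\delta$ is non-constant on each orbit when $y$ is not divisible by two.

If $y$ is divisible by two, then $\chi_{F_0}=\chi_{F_1}$. Up to an overall sign, the two framings of $C_k\subset Y$ differ by $y\cdot C_k$. These numbers add up to $y\cdot C=0$, so $Z\cdot Z$ is the same for both framings. Only the markings $\vartheta_k$ can differ, by signs that do not depend on $\tsr$. By \eqref{eq:lifts}, changing the sign of $\vartheta_k$ has the same effect as changing the sign of $T_k$. For a knot this is a simultaneous sign change, which does not affect $\Zh$. \qed

\section{Examples}\label{sec:examples}

\subsection{Links in mod-two homology spheres}
Suppose that $H_1(Y';\F_2)=0$. Evaluation on meridians is then an isomorphism $H^1(E;\Z/4)\cong(\Z/4)^n$, so each orientation of $C$ determines a unique lift $\chi$. In particular, the branched double cover of any oriented knot in $Y'$ has a canonical absolute $\Z/2$-grading. The construction of \cite{LM} applies only when the knot is nullhomologous.

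\subsection{Knots in the three-sphere}
Let $K\subset S^3$ be a knot, and compute on the double cover of $B^4$ branched along a pushed-in Seifert surface. Up to a common sign, $\sigma_\chi$ and $\sigma_R$ are the Levine--Tristram signatures $\sigma_K(i)$ and $\sigma_K(-1)$. Hence
\[
 \gr_\chi=\gr^{(2)}+\tfrac12\bigl(\sigma_K(i)-\sigma_K(-1)\bigr)=\widehat{\gr}+\tfrac12\sigma_K(i)\pmod2,
\]
where $\widehat{\gr}$ is the normalized grading of \cite[\S1.4]{LM}. The sign of $\Delta_K(i)$ is $(-1)^{\sigma_K(i)/2}$. So the formula $\Delta_K(i)$ for the total Euler characteristic with respect to $\widehat{\gr}$ (see \cite[\S1.5]{LM} and \cite{LiAlex}) becomes $|\Delta_K(i)|$ with respect to $\gr_\chi$.

\subsection{The product involution on $S^1\times S^2$}
The dependence in Corollary~\ref{cor:seifert} is visible in the Floer groups. Let $\tau$ rotate $S^2$ by $\pi$, and let $F_0$ be the product annulus. By \cite[\S5.2]{LM}, there are two real $\spinc$ structures, distinguished by their boundary type. Summed over markings, their Floer groups are $\F_2^2$ in gradings $(0,0)$ and $(0,1)$, respectively.

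The Gluck twist about the axis of $\tau$ is equivariant. It carries $F_0$ to a surface $F_1$ with $[F_1]=[F_0]\pm2[S^2]$. It changes the framing of each component by a full turn, so it changes the boundary type and exchanges the two real $\spinc$ structures. The structure with gradings $(0,0)$ for $F_0$ therefore has gradings $(0,1)$ for $F_1$.

\subsection{Half-integral gradings}
Let $Y$ be the mapping torus of the rotation of $S^2$ by $\pi$ about the $x$-axis. Let $\tau$ rotate each fibre by $\pi$ about the $z$-axis. Then $C$ is a knot, and $E$ retracts onto a Klein bottle:
\[
 \pi_1(E)=\langle\mu,t\mid t\mu t^{-1}=\mu^{-1}\rangle,\qquad w(\mu)=1,\quad w(t)=0 .
\]
Since $2\mu=0$ in homology, $w$ does not lift to $\Z/4$. However, $\mu\mapsto j$, $t\mapsto i$ defines a flat twist. The group $H_1(E;\Z_w)\cong\Z/2$ is generated by $t$, and there are two \RRSC\ structures.

The locally product metric has positive scalar curvature, and $\tau$ acts trivially on $H^*(Y;\R)$. So each structure has a single critical point, which is a nondegenerate reducible, and each Floer group is $\F_2$. By \eqref{eq:fraction}, the gradings of the two generators differ by $\pm\frac12$. By Theorem~\ref{thm:classification}, no additive grading places both of them in $\Z/2$.

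\subsection{A manifold with no mod-two grading}
Let $C$ be a local unknot in $Y'=\mathbb{RP}^3$, so that $\pi_1(E)=\Z*\Z/2$. Take $w$ to be nonzero on both factors. Every element of $jU(1)$ has order four, so there is no flat twist. By Theorem~\ref{thm:main}(i), the relative mod-two grading is undefined for every \RRSC\ structure.

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry.~I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{Bon} C.~M. Bonciocat, \emph{Real Heegaard Floer homology with integral coefficients}, arXiv:2608.15027.

\bibitem{Boy} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978, 39--53.

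\bibitem{GuM} L. Guillou and A. Marin, \emph{Une extension d'un th\'eor\`eme de Rohlin sur la signature}, C. R. Acad. Sci. Paris S\'er.~A \textbf{285} (1977), 95--98.

\bibitem{GM} G. Guth and C. Manolescu, \emph{Real Heegaard Floer homology}, preprint, 2025.

\bibitem{Kahn} B. Kahn, \emph{Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel r\'eel}, Comm. Algebra \textbf{15} (1987), 695--711.

\bibitem{KKNO} U. Karras, M. Kreck, W.~D. Neumann and E. Ossa, \emph{Cutting and pasting of manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem{KT} R.~C. Kirby and L.~R. Taylor, \emph{Pin structures on low-dimensional manifolds}, in Geometry of low-dimensional manifolds~2, London Math. Soc. Lecture Note Ser. \textbf{151}, Cambridge Univ. Press, 1990, 177--242.

\bibitem{KMT} H. Konno, J. Miyazawa and M. Taniguchi, \emph{Involutions, links, and Floer cohomologies}, arXiv:2304.01115.

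\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

\bibitem{Li22} J. Li, \emph{Monopole Floer homology and real structures}, arXiv:2211.10768.

\bibitem{Li26} J. Li, \emph{Multi-framed real monopole Floer theory}, arXiv:2606.28596.

\bibitem{LiAlex} J. Li, \emph{Real monopole Floer homology and the Alexander polynomial}, arXiv:2611.14806.

\bibitem{LM} J. Li and C. Manolescu, \emph{Absolute mod-two gradings on framed real monopole Floer homology}, arXiv:2611.10927.

\bibitem{Nak} N. Nakamura, \emph{$\mathrm{Pin}^-(2)$-monopole equations and intersection forms with local coefficients of four-manifolds}, Math. Ann. \textbf{357} (2013), 915--939.

\bibitem{Sri} E. Srivastava, \emph{Absolute $\Z/2$ gradings in real Heegaard Floer homology}, arXiv:2602.21385.

\end{thebibliography}
\end{document}
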